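\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\BZ}{{\mathbb{Z}}}
\newcommand{\BQ}{{\mathbb{Q}}}
\newcommand{\BR}{{\mathbb{R}}}
\newcommand{\Si}{{\Sigma}}
\newcommand{\la}{{\lambda}}
\newcommand{\tG}{{\widetilde\Gamma(\Sigma)}}
\DeclareMathOperator{\Sign}{Sign}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}
\title[A short proof of a theorem of Gilmer and Masbaum]
{Maslov index, transverse lagrangians and a short proof of a theorem of Gilmer and Masbaum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gilmer and Masbaum attached an integer $n_\la(f)$ to a mapping class $f$ and a lagrangian $\la$, and proved that its residue modulo four singles out an index four subgroup of Walker's extended mapping class group. Their proof combines a theorem of Turaev with signature computations for $4$-manifolds. We give a short, self-contained proof by linear algebra. We make Turaev's bilinear form symmetric with the help of a transverse lagrangian, and compute the signature of the result in two ways. The argument also applies to the real symplectic group, where it confirms a conjecture of Gilmer.
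\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec.intro}

The representations of the mapping class group $\Gamma(\Si)$ that come from TQFT are usually projective, and one passes to a central extension to make them linear. Walker \cite{W} built such an extension $\tG$ from the Maslov index and a lagrangian $\la\subset V=H_1(\Si;\BQ)$. Its elements are pairs $(f,n)$ with $f\in\Gamma(\Si)$ and $n\in\BZ$. Up to sign, its cohomology class is that of Meyer's signature cocycle \cite{Me}, and so it is divisible by four. Turaev \cite{T} had made the divisibility of the signature cocycle explicit by means of a non-symmetric bilinear form $\star_f$ on $(f-1)V$. Gilmer and Masbaum \cite[Theorem 6.6]{GM} did the same for Walker's extension. They defined an integer $n_\la(f)$ in terms of $\star_f$ and $\la$, and proved that the pairs with $n\equiv n_\la(f)\pmod 4$ form a subgroup of index four. In genus at least four, this subgroup is a universal central extension of $\Gamma(\Si)$.

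The proof in \cite{GM} goes through the signature cocycle. It quotes Turaev's congruence, identifies the Maslov index and two other signatures with signatures of $4$-manifolds, and then follows Walker in assembling five such manifolds into the boundary of a $5$-manifold.

There is also an algebraic literature on the Maslov cocycle modulo four. Lion and Vergne \cite[\S1.7]{LV} trivialize it with a different function $s(f)$, defined by orienting lagrangians. Versions over general fields are due to Parimala, Preeti and Sridharan \cite{PPS} and to Pitsch \cite{P}, and Fintzen and Kaletha \cite[\S A.4]{FK} have recently given a new proof. These results do not concern $n_\la$. Gilmer \cite{G} showed that $s(f)=i^{-n_\la(f)}$ on the integral symplectic group, using the topological argument of \cite{GM}, and conjectured the same identity over $\BR$. The work closest to ours is that of Thomas \cite[\S\S4, 7]{Th}. He finds the rank and discriminant of a form representing the Maslov index of the graph of $f$, the diagonal and $\la\oplus\la$ in the doubled space $\overline V\oplus V$. Combined with \cite{LV}, this points to an algebraic proof of the theorem, and of the conjecture, once the conventions are matched. That route depends on the general formula for the discriminant of the Maslov index in terms of oriented lagrangians, applied both in $V$ and in its double.

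Our proof uses none of these results. Choose a lagrangian $\nu$ transverse to $\la$ and $f\la$, and let $\pi$ be the projection onto $\la$ along $\nu$. Then
\[
S(a,b)=a\star_f b+\pi a\cdot b
\]
is a nonsingular \emph{symmetric} form on $(f-1)V$. Its determinant gives its signature modulo four. The subspace $\la\cap(f-1)V$ and its orthogonal give its signature exactly. Comparing the two answers yields a formula for $n_\la(f)$ modulo four, from which the theorem follows in a few lines. No case distinctions are needed, whatever the rank of $f-1$ and the relative position of $\la$ and $f\la$.

Several ingredients are old. The form $\star_f$ occurs already in G.~E.~Wall's work on classical groups \cite{Wa}. Computing Maslov indices with a common transversal is a classical device. Determinant identities akin to (\ref{detS}) below are familiar from the Weyl calculus of metaplectic operators; see for instance \cite{dG}. Our contribution is the use of the form $S$.

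The paper is arranged as follows. Section~\ref{sec.maslov} proves three standard lemmas on signatures and lagrangians. Section~\ref{sec.ext} recalls $\tG$ and the subgroup $\tG^{++}$ generated by certain lifts of Dehn twists. In Section~\ref{sec.alg} we state the theorem of Gilmer and Masbaum as Theorem~\ref{main}, and deduce that its subgroup is $\tG^{++}$. The theorem is proved in Section~\ref{sec.proof}, using only Section~\ref{sec.maslov} and Lemma~\ref{star}. Section~\ref{sec.bdry} treats surfaces with boundary, and Section~\ref{sec.real} derives Gilmer's conjecture.

\section{Signatures, lagrangians and Maslov index}\label{sec.maslov}

All vector spaces are finite-dimensional, over $\BQ$ or $\BR$. Symmetric forms are allowed to be singular. We will often use that pulling a form back along a surjective linear map does not change its signature. Determinants on the zero space equal $1$. For $t\neq0$ put
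\[
\eta(t)=\sgn(t)-1\in\{0,-2\},
\]
so that $\eta(tt')\equiv\eta(t)+\eta(t')\pmod 4$.

\begin{lem}\label{sig}
Let $S$ be a symmetric bilinear form on $X$.

(i) If $S$ is nonsingular, then $\Sign(S)\equiv\dim X+\eta(\det S)\pmod4$.

(ii) If $U\subset X$ is any subspace and $U'=\{x\in X\,|\,S(x,U)=0\}$, then
\[
\Sign(S)=\Sign(S|_U)+\Sign(S|_{U'}).
\]
\end{lem}

\begin{proof}
(i) If a diagonalization of $S$ has $b$ negative entries, then $\Sign(S)=\dim X-2b$ and $\eta(\det S)=(-1)^b-1\equiv-2b\pmod 4$.

(ii) After dividing by the radical of $S$, we may assume that $S$ is nonsingular. Then $R=U\cap U'$ is the radical of both $S|_U$ and $S|_{U'}$. Write $U=R\oplus U_1$ and $U'=R\oplus U_2$. The subspaces $U_1$ and $U_2$ are nonsingular and orthogonal to each other. The orthogonal complement of $U_1\oplus U_2$ is nonsingular, has dimension $2\dim R$, and contains $R$, on which $S$ vanishes. Its signature is therefore zero.
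\end{proof}

From now on $V$ carries a nonsingular skew-symmetric form $x\cdot y$, with isometry group $\Sp(V)$. The symbol $\perp$ always refers to this form. A lagrangian is a subspace $\la$ with $\la=\la^\perp$, and two lagrangians are transverse if their intersection is zero.

\begin{lem}\label{trans}
Any finitely many lagrangians $\la_i$ have a common transverse lagrangian.
\end{lem}

\begin{proof}
Let $\nu$ be maximal among the subspaces with $\nu\subset\nu^\perp$ and $\nu\cap\la_i=0$ for all $i$. Suppose that $\dim\nu<\frac12\dim V$. Then $(\nu+\la_i)^\perp=\nu^\perp\cap\la_i$ is nonzero, so it is not contained in $\nu$. Equivalently, $\nu^\perp\not\subset\nu+\la_i$. As the field is infinite, some $v\in\nu^\perp$ lies in none of the $\nu+\la_i$. Adjoining $v$ to $\nu$ contradicts maximality.
\end{proof}

We follow the conventions of \cite{GM}. The Maslov index $\mu(\la_1,\la_2,\la_3)$ of three lagrangians is the signature of the symmetric form
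\[
(a_1+a_2)\odot(b_1+b_2)=a_2\cdot b_1\qquad(a_i,b_i\in\la_i)
\]
on $(\la_1+\la_2)\cap\la_3$. It is invariant under $\Sp(V)$. If two of the lagrangians coincide, the form $\odot$ is zero, and so is the index. The next lemma is a case of the usual cocycle identity.

\begin{lem}\label{cocycle}
If the lagrangian $\nu$ is transverse to $\la_1$, $\la_2$ and $\la_3$, then
\[
\mu(\la_1,\la_2,\la_3)=\mu(\nu,\la_1,\la_2)+\mu(\nu,\la_2,\la_3)-\mu(\nu,\la_1,\la_3).
\]
\end{lem}

\begin{proof}
For $x\in X=V/\nu$, let $x_i$ be the representative of $x$ in $\la_i$. Put $Q_{ij}(x,y)=x_i\cdot y_j$. Under $X\cong\la_j$, this is the form $\odot$ of the triple $(\nu,\la_i,\la_j)$. So it is symmetric, with signature $\mu(\nu,\la_i,\la_j)$. Expanding $(x_1-x_2)\cdot(y_2-y_3)=0$ gives $Q_{12}+Q_{23}=Q_{13}$.

We apply Lemma~\ref{sig}(ii) to the form $T=(-Q_{13})\oplus Q_{23}$ on $X\oplus X$ and the subspace $U=\{(z,-z)\,|\,z\in X\}$. On $U$, the form $T$ is $-Q_{12}$. Since $T((x,y),(z,-z))=-(x_1+y_2)\cdot z_3$, a pair $(x,y)$ lies in $U'$ exactly when $x_1+y_2\in\la_3$, and in that case $x_1+y_2=x_3+y_3$. For $(x,y)$ and $(u,v)$ in $U'$ we find
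\[
T((x,y),(u,v))=-x_1\cdot u_3+y_2\cdot v_3=y_2\cdot(u_3+v_3)=y_2\cdot u_1 .
\]
Thus $T|_{U'}$ is the pull-back of the form $\odot$ of $(\la_1,\la_2,\la_3)$, and
\[
-\Sign(Q_{13})+\Sign(Q_{23})=-\Sign(Q_{12})+\mu(\la_1,\la_2,\la_3).\qedhere
\]
\end{proof}

\section{The extension $\tG$ and the subgroup $\tG^{++}$}\label{sec.ext}

Let $\Si$ be a closed connected oriented surface. Equip $V=H_1(\Si;\BQ)$ with the intersection form, and fix a lagrangian $\la\subset V$. We do not distinguish in notation between a mapping class and its image in $\Sp(V)$.

\begin{de}[Walker]
The group $\tG$ is the set $\Gamma(\Si)\times\BZ$ with the product
\begin{equation}\label{law}
(g,n)(f,n')=\bigl(gf,\ n+n'+\mu(\la,g\la,gf\la)\bigr).
\end{equation}
\end{de}

The pair $(f,n)$ is written $C(f,n)$ in \cite{GM}. The Maslov term in (\ref{law}) vanishes whenever one of $f$, $g$, $gf$ preserves $\la$. In particular $W=(\Id,1)$ is central, and $(f,n)W=(f,n+1)$.

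The right-handed Dehn twist along a simple closed curve $\alpha$ acts on $V$ by
\begin{equation}\label{twist}
D(\alpha)x=x+([\alpha]\cdot x)\,[\alpha].
\end{equation}
Gilmer and Masbaum \cite[\S5]{GM} obtain by surgery the following lifts of Dehn twists. We take their explicit values as the definition.

\begin{de}
Put $W(\alpha)=(D(\alpha),0)$ if $[\alpha]\in\la$, and $W(\alpha)=(D(\alpha),1)$ otherwise. The subgroup of $\tG$ which these elements generate is denoted by $\tG^{++}$.
\end{de}

The next lemma is needed only for Corollary~\ref{gen}. It uses the same relation among twists as \cite{GM}, but requires no signature calculation. The standard facts about curves and twists that we quote can be found in \cite[Chapters 3, 4 and 6]{FM}.

\begin{lem}\label{W4}
If $\Si$ has positive genus, then $W^4\in\tG^{++}$.
\end{lem}

\begin{proof}
A primitive integral class in $\la$ is represented by a nonseparating simple closed curve $m$. Choose a simple closed curve $\ell$ meeting $m$ once, with $[m]\cdot[\ell]=1$. Then $[\ell]\notin\la$. Let $\delta$ be the boundary of a regular neighborhood of $m\cup\ell$, and put $h=D(m)D(\ell)D(m)$. The braid and chain relations give $h^4=(D(m)D(\ell))^6=D(\delta)$.

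Since $D(m)$ preserves $\la$, we have $W(m)W(\ell)W(m)=(h,1)$. By (\ref{twist}), $h^2$ acts as $-1$ on the span of $[m]$ and $[\ell]$, and as the identity on its orthogonal complement. So for $x\in\la\subset[m]^\perp$, the vector $h^2x-x$ is a multiple of $[m]$. Hence $h^2$ preserves $\la$. It follows that $(h,1)^2=(h^2,2)$ and
\[
(h,1)^4=(D(\delta),4)=W(\delta)W^4,
\]
the last equality because $[\delta]=0$.
\end{proof}

\section{The integer $n_\la(f)$ and the description of $\tG^{++}$}\label{sec.alg}

The next lemma and definition make sense for any $V$ as in Section~\ref{sec.maslov}. For $f\in\Sp(V)$, write $I_f=(f-1)V$.

\begin{lem}[Wall, Turaev]\label{star}
One has $I_f^\perp=\ker(f-1)$. The rule
\[
a\star_f b=x\cdot b,\qquad\text{where } a=(f-1)x,
\]
defines a nonsingular bilinear form on $I_f$, and
\begin{equation}\label{skew}
a\star_f b-b\star_f a=-\,a\cdot b .
\end{equation}
\end{lem}

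\begin{proof}
We have $x\cdot(f-1)y=(f^{-1}x-x)\cdot y$, which vanishes for all $y$ exactly when $fx=x$. This is the first claim, and it shows that $\star_f$ is well defined and nonsingular. If $a=(f-1)x$ and $b=(f-1)y$, then $(x+a)\cdot(y+b)=fx\cdot fy=x\cdot y$. This expands to (\ref{skew}).
\end{proof}

By (\ref{skew}), the restriction $\star_{f,\la}$ of $\star_f$ to $\la\cap I_f$ is symmetric for every lagrangian $\la$. The sign of $\det(\star_f)$ is the same in all bases of $I_f$.

\begin{de}[Gilmer--Masbaum]
We set
\[
n_\la(f)=\Sign(\star_{f,\la})-\dim I_f-\sgn[\det(\star_f)]+1 .
\]
\end{de}

Here is the main theorem.

\begin{thm}[Gilmer--Masbaum]\label{main}
The pairs $(f,n)$ with $n\equiv n_\la(f)\pmod4$ form a subgroup of index four in $\tG$.
\end{thm}

We postpone the proof to Section~\ref{sec.proof}, and first recover \cite[Corollary 6.7]{GM}.

\begin{cor}\label{gen}
If $\Si$ has positive genus, the subgroup in Theorem~\ref{main} is $\tG^{++}$.
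\end{cor}

\begin{proof}
Call this subgroup $K$. If $[\alpha]=0$, then $n_\la(D(\alpha))=0$. Otherwise (\ref{twist}) shows that $I_{D(\alpha)}$ is spanned by $[\alpha]$ and that $[\alpha]\star_{D(\alpha)}[\alpha]=-1$. So $n_\la(D(\alpha))$ is $0$ if $[\alpha]\in\la$, and $1$ if not. In all cases $W(\alpha)\in K$, whence $\tG^{++}\subset K$.

Conversely, let $(f,n)\in K$. As Dehn twists generate $\Gamma(\Si)$, some $(f,n')$ lies in $\tG^{++}$, and therefore in $K$. Then $n\equiv n'\pmod 4$, and $(f,n)=(f,n')W^{n-n'}$ lies in $\tG^{++}$ by Lemma~\ref{W4}.
\end{proof}

\begin{rem}{\em
Positive genus is necessary in the corollary, since on the sphere every $W(\alpha)$ is trivial. Theorem~\ref{main} has no such restriction.
}\end{rem}

\section{Proof of Theorem~\ref{main}}\label{sec.proof}

In this section $V$ is any rational or real symplectic vector space, and $\la\subset V$ is a lagrangian. Let $f\in\Sp(V)$, and let $\nu$ be a lagrangian transverse to $\la$ and $f\la$. Let $\pi:V\to\la$ be the projection with kernel $\nu$, and put
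\[
d_\nu(f)=\det(\pi f:\la\to\la).
\]
This number is nonzero because $f\la\cap\nu=0$.

\begin{prop}\label{key}
We have $n_\la(f)\equiv\eta(d_\nu(f))-\mu(\nu,\la,f\la)\pmod4$.
\end{prop}

\begin{proof}
Consider the bilinear form
\[
S(a,b)=a\star_f b+\pi a\cdot b
\]
on $I_f$. Since $\la$ and $\nu$ are lagrangian, $\pi a\cdot b-\pi b\cdot a=a\cdot b$. Together with (\ref{skew}), this shows that $S$ is symmetric.

We first compute its determinant. By the definition of $\star_f$,
\[
S(a,b)=\bigl(a+(f-1)\pi a\bigr)\star_f b .
\]
Apply the identity $\det(1+BA)=\det(1+AB)$ to $A=\pi:I_f\to\la$ and $B=f-1:\la\to I_f$. As $1+AB=\pi f$ on $\la$, we get, in any basis of $I_f$,
\begin{equation}\label{detS}
\det S=\det(\star_f)\,d_\nu(f).
\end{equation}
So $S$ is nonsingular, and Lemma~\ref{sig}(i) gives
\begin{equation}\label{first}
\Sign(S)\equiv\dim I_f+\eta(\det(\star_f))+\eta(d_\nu(f))\pmod4 .
\end{equation}

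Next we apply Lemma~\ref{sig}(ii) to $U=\la\cap I_f$. For $b\in U$ we have $\pi a\cdot b=0$, so that $S((f-1)x,b)=x\cdot b$ for all $x\in V$. Hence $S|_U=\star_{f,\la}$, and
\[
U'=(f-1)(U^\perp)=(f-1)\bigl(\la+\ker(f-1)\bigr)=(f-1)\la .
\]
For $x,y\in\la$ we have $x+\pi(f-1)x=\pi fx$, and so
\[
S\bigl((f-1)x,(f-1)y\bigr)=\pi fx\cdot(fy-y)=\pi fx\cdot fy .
\]
The right-hand side is $fx\odot fy$ for the triple $(\nu,\la,f\la)$. Thus $S|_{U'}$ and $\odot$ pull back to the same form on $\la$, and have the same signature. We conclude that
\begin{equation}\label{second}
\Sign(S)=\Sign(\star_{f,\la})+\mu(\nu,\la,f\la).
\end{equation}
Since $n_\la(f)=\Sign(\star_{f,\la})-\dim I_f-\eta(\det(\star_f))$, the proposition follows by comparing (\ref{first}) and (\ref{second}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $f,g\in\Sp(V)$. By Lemma~\ref{trans}, there is a lagrangian $\nu$ transverse to $\la$, $g\la$ and $gf\la$. Then $\nu'=g^{-1}\nu$ is transverse to $\la$ and $f\la$. Proposition~\ref{key} and the invariance of $\mu$ give, modulo four,
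\begin{align*}
n_\la(g)&\equiv\eta(d_\nu(g))-\mu(\nu,\la,g\la),\\
n_\la(f)&\equiv\eta(d_{\nu'}(f))-\mu(\nu,g\la,gf\la),\\
n_\la(gf)&\equiv\eta(d_\nu(gf))-\mu(\nu,\la,gf\la).
\end{align*}
Let $\pi$ and $\pi'$ be the projections onto $\la$ along $\nu$ and $\nu'$. The maps $\pi g$ and $\pi g\pi'$ agree on $\la$ and vanish on $\nu'$, so they are equal. Hence $d_\nu(gf)=d_\nu(g)\,d_{\nu'}(f)$. Subtracting the first two congruences from the third and using Lemma~\ref{cocycle}, we obtain
\begin{equation}\label{cobound}
n_\la(gf)-n_\la(g)-n_\la(f)\equiv\mu(\la,g\la,gf\la)\pmod4 .
\end{equation}
By (\ref{law}), this says that $(f,n)\mapsto n-n_\la(f)$ is a homomorphism $\tG\to\BZ/4\BZ$. It sends $W$ to $1$, so it is onto. Its kernel is the set described in the theorem.
\end{proof}

\section{Surfaces with boundary}\label{sec.bdry}

Now let $\Si$ be compact, connected and oriented, with mapping classes fixing the boundary pointwise. As in \cite[\S9]{GM}, one caps off the boundary with disks to get a closed surface $\widehat\Si$, and defines $\tG$, $n_\la$ and $W(\alpha)$ using $V=H_1(\widehat\Si;\BQ)$. Since (\ref{cobound}) was proved on all of $\Sp(V)$, Theorem~\ref{main} holds in this setting with the same proof. So do Lemma~\ref{W4} and Corollary~\ref{gen}, because $m$ and $\ell$ can be chosen to miss the disks and $\Gamma(\Si)$ is still generated by Dehn twists.

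\section{Application to the real symplectic group}\label{sec.real}

We recall the function of Lion and Vergne, in the conventions of \cite{G}. Let $\la_1$ and $\la_2$ be oriented lagrangians in a real symplectic space $V$, and let $r=\dim\la_1-\dim(\la_1\cap\la_2)$. If $r>0$, complete one basis of $\la_1\cap\la_2$ to positive bases of $\la_1$ and of $\la_2$ by appending $u_1,\dots,u_r$ and $v_1,\dots,v_r$ respectively. Put
\[
s(\la_1,\la_2)=i^{\,r}\sgn\det(u_j\cdot v_k).
\]
If $r=0$, put $s(\la_1,\la_2)=1$ when the orientations agree and $-1$ when they do not. Finally $s(f)=s(\la,f\la)$, where $\la$ has either orientation and $f$ transports it to $f\la$. The following was conjectured in \cite{G}, and proved there for $\dim V=2$ and for integral $f$.

\begin{cor}
For every $f\in\Sp(V)$, one has $s(f)=i^{-n_\la(f)}$.
\end{cor}

\begin{proof}
Choose $\nu$ transverse to $\la_1=\la$ and $\la_2=f\la$. Let $Q_{12}$ be the form on $V/\nu$ from the proof of Lemma~\ref{cocycle}. Its radical is the image of $\la_1\cap\la_2$. Take a basis of $V/\nu$ that diagonalizes $Q_{12}$ and begins with a basis of the radical, and orient $\la_1$ and $\la_2$ by its lifts. If $Q_{12}$ has $b_+$ positive and $b_-$ negative diagonal entries, then
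\[
s(\la_1,\la_2)=i^{\,b_++b_-}(-1)^{b_-}=i^{\,b_+-b_-}=i^{\,\mu(\nu,\la,f\la)}.
\]
With these orientations, $f:\la_1\to\la_2$ preserves orientation exactly when $d_\nu(f)>0$. Therefore $s(f)=\sgn(d_\nu(f))\,i^{\,\mu(\nu,\la,f\la)}$, which equals $i^{-n_\la(f)}$ by Proposition~\ref{key}.
\end{proof}

\end{document}
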